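\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\uarg}{\,\cdot\,}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Leb}{\mathrm{Leb}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Steady states of an interacting gas with thermal walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-equilibrium steady state, thermal wall, polynomial
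ergodicity, sub-geometric drift}
\subjclass[2020]{Primary 82C05; secondary 60J25, 82C22}

\begin{document}

\begin{abstract}
We consider finitely many Newtonian particles in a container whose wall
re-emits them at a position-dependent temperature. For every
non-degenerate pair potential with a bounded Lipschitz force, we show
that there is a unique absolutely continuous steady state, and that it is
approached at a polynomial rate. The potential may have short range and
may be attractive, and neither the density nor the temperature
differences need be small. The earlier existence theorem for this model
requires a long-range repulsion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Non-equilibrium steady states have been constructed for many networks of
oscillators driven by heat baths; see, for example,
\cite{epr,hairer-mattingly,cehr}. Much less is known about the standard
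microscopic model of a heat-conducting fluid. In this model, $N$ particles
follow Newton's equations in a container $\Omega\subset\R^d$, and a
particle that reaches the wall at $y$ is sent back with a random velocity
corresponding to the temperature $T(y)$. The Gibbs measure is stationary
if $T$ is constant. Otherwise no formula is available, and the first
question, which precedes any discussion of Fourier's law, is whether a
steady state exists \cite{blr}.

This paper answers the question for pair potentials with a bounded
Lipschitz force, whatever their sign and range. We write $P_t$ for the
transition kernels of the process, and
\[
  \mu(f)\defeq\int f\,\ud\mu,\qquad
  \|\mu\|\defeq\sup_{|f|\le1}|\mu(f)|
\]
for a signed measure $\mu$. We construct an absolutely continuous
invariant probability measure $\pi$ such that
\begin{equation}
  \|P_t(z,\uarg)-\pi\|=O(t^{1-d})
  \label{eq:intro}
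\end{equation}
for every state $z$ from which at least one particle ever reaches the
wall. We also show that no rate faster than $t^{-d}$ holds in this
generality.

The model was studied by Goldstein, Lebowitz and Presutti \cite{glp}. The
closest result to ours is due to Goldstein, Kipnis and Ianiro \cite{gki},
who proved existence, uniqueness, convergence and continuous dependence on
$T$ for a potential that is repulsive and of long range. We know of no
extension to short-range or attractive potentials. Without interaction the
problem concerns a single particle, and polynomial rates have been
obtained by Aoki and Golse \cite{aoki-golse}, Kuo, Liu and Tsai
\cite{klt}, Bernou \cite{bernou}, and Bernou and Fournier
\cite{bernou-fournier}. Sub-geometric convergence is also known for some
systems in which particles exchange energy through a disk \cite{yarmola}
or through a stochastic rule \cite{li-young}.

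A long-range repulsion pushes the particles towards the wall, which is the
only source of randomness. Two difficulties appear without it. First, the
whole system may stay away from the wall for a long time, for instance as
a bound cluster with complicated internal motion. We avoid studying this
motion by using the conservation of total momentum between contacts with
the wall. Second, some particles may keep visiting the wall while the
others never do. To exclude this, we let the former shuttle at high speed
along chords of $\Omega$. They then act on the others as an external
potential which we can switch, and an energy argument shows that some
sequence of switches drives one more particle to the wall.

These arguments give a polynomial drift condition and a minorisation
condition. We conclude with the coupling estimate of Andrieu, Fort and
Vihola \cite{afv}, which turns such conditions into a bound on
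\begin{equation}
  \sum_{n\ge0}(n+1)^{r-1}|P^nf(z)-P^nf(z')|
  \label{eq:intro-sum}
\end{equation}
that depends only on their constants. No invariant measure appears in
\eqref{eq:intro-sum}, so the bound can be used to construct one. It also
controls the Poisson equation uniformly over temperature profiles. Our
drift function is a power of the time until the next contact with the
wall, a choice made for one particle in \cite{bernou}.

The main result is Theorem \ref{thm:main} in Section \ref{sec:main}.
Section \ref{sec:special} contains sharper rates in special cases and
lower bounds, and Section \ref{sec:applications} gives two applications.
The chords and the averaged dynamics are introduced in Section
\ref{sec:definitions}, and Theorem \ref{thm:main} is proved in Section
\ref{sec:proof}. Two known results used in that proof are stated in
Appendix \ref{sec:literature}.

\section{Steady state and rate of convergence}
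\label{sec:main}

We first state the assumptions and define the process.

\begin{condition}
\label{cond:main}
Let $d\ge2$, $N\ge1$ and $g\in\R^d$.
\begin{enumerate}[(i)]
\item The set $\Omega\subset\R^d$ is open, bounded and connected, with a
$C^2$ boundary. Its diameter is $D$, and its inward unit normal at
$y\in\partial\Omega$ is $n(y)$.
\item The temperature $T:\partial\Omega\to[T_-,T_+]$ is measurable, where
$0<T_-\le T_+<\infty$.
\item The potential $U\in C^1(\R^d)$ is even, and $\nabla U$ is bounded
and Lipschitz.
\item \label{item:nondeg} For every $x\in\bar\Omega$ there is $y\in\Omega$
with $\nabla U(x-y)\ne0$.
\end{enumerate}
\end{condition}

\begin{definition}
\label{def:process}
The state space is $\X\defeq(\bar\Omega\times\R^d)^N$, with points
$z=(x_i,v_i)_{i\le N}$. Away from the wall,
\begin{equation}
  \dot x_i=v_i,\qquad \dot v_i=g-\sum_{j\ne i}\nabla U(x_i-x_j).
  \label{eq:newton}
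\end{equation}
Whenever a particle is at a point $y\in\partial\Omega$, including at time
zero, it is \emph{emitted}: its velocity is replaced by a fresh sample
from the density
\[
  M_y(v)\defeq\frac{(v\cdot n(y))_+}{(2\pi)^{(d-1)/2}\,T(y)^{(d+1)/2}}
  \exp\Big(-\frac{|v|^2}{2T(y)}\Big).
\]
Simultaneous emissions are carried out in the order of the labels. We let
$Z_t$ be the state at time $t$, before any emission at that time, and
$P_t(z,\uarg)$ its law when $Z_0=z$.

A \emph{contact time} is a time at which some particle is on the wall. The
first contact time $\tau(z)\in[0,\infty]$ is a deterministic function of
$z$, and we set $\X_0\defeq\{\tau<\infty\}$.
\end{definition}

By construction, the Markov property holds at deterministic times and at
contact times. Lemma \ref{lem:return} shows that emissions do not
accumulate, that the process does not leave $\X_0$, and that
$\X\setminus\X_0$ is Lebesgue-null. For $\theta>0$, let $G_\theta$ be the
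probability measure on $\X$ with density proportional to $e^{-H/\theta}$,
where
\[
  H(z)\defeq\sum_i\big(\tfrac12|v_i|^2-g\cdot x_i\big)
  +\sum_{i<j}U(x_i-x_j).
\]
Throughout the paper, constants may depend on $d,N,g,\Omega,U,T_-$ and
$T_+$, but not otherwise on the profile $T$. The constants
$c,C\in(0,\infty)$ may change from line to line.

\begin{theorem}
\label{thm:main}
Under Condition \ref{cond:main}, the following statements hold.
\begin{enumerate}[(i)]
\item \label{item:exist} There is exactly one invariant probability
measure $\pi$ with $\pi(\X_0)=1$. It is absolutely continuous, and
\[
  \pi\ge c\,G_{T_-},\qquad \pi(\tau>s)\le Cs^{1-d}\quad\text{for }s\ge1.
\]
\item \label{item:rate} For all $z\in\X_0$ and $t\ge0$,
\[
  \|P_t(z,\uarg)-\pi\|\le C\Big(\frac{1+\tau(z)}{1+t}\Big)^{d-1}.
\]
\item \label{item:sum} For every $r\in(1,d)$ there is $C_r<\infty$ such
that, with $V_r\defeq(1+\tau)^r$,
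\[
  \int_0^\infty(1+t)^{r-1}\|P_t(z,\uarg)-P_t(z',\uarg)\|\,\ud t
  \le C_r\big(V_r(z)+V_r(z')\big),\qquad z,z'\in\X_0.
\]
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\begin{remark}
\label{rem:main}
We comment on the scope of Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item A radial potential satisfies Condition
\ref{cond:main}\eqref{item:nondeg} unless it is constant on the ball of
radius $D/2$ about the origin. Examples are the Gaussian core potential,
smooth potentials of finite range, and the Lennard-Jones potential
rounded off inside an arbitrarily small core. Hard spheres and unbounded
forces are not covered.
\item Condition \ref{cond:main}\eqref{item:nondeg} is close to necessary.
If $g=0$, $N\ge2$ and it fails at some $x\in\Omega$, then a particle at
rest at $x$ never moves, whatever the others do. Convergence to an
absolutely continuous measure then fails for some $z\in\X_0$.
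\item The restriction to $\X_0$ is needed. If $g=0$, any state with all
particles at rest at one interior point is a fixed point.
\item The distance in Theorem \ref{thm:main}\eqref{item:sum} is at most
$2$ and is non-increasing in $t$. Hence that statement alone implies
\begin{equation}
  \|P_t(z,\uarg)-P_t(z',\uarg)\|\le C_r'\big(w_t(z)^r+w_t(z')^r\big),
  \qquad w_t\defeq\min\Big\{1,\frac{1+\tau}{1+t}\Big\}.
  \label{eq:two-point}
\end{equation}
\end{enumerate}
\end{remark}

\section{Rate of convergence in special cases}
\label{sec:special}

Until the first contact, the centre of mass has constant acceleration $g$
and stays in the convex hull of $\Omega$. Writing $p(z)\defeq\sum_iv_i$
for the total momentum, we obtain
\begin{equation}
  \tau(z)\le\frac{ND}{|p(z)|}\quad\text{if }g=0,\qquad\qquad
  \tau(z)\le\sqrt{8D/|g|}\quad\text{if }g\ne0.
  \label{eq:momentum}
\end{equation}
The first corollary combines these bounds with Theorem \ref{thm:main}.

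\begin{corollary}
\label{cor:upper}
Assume Condition \ref{cond:main}.
\begin{enumerate}[(i)]
\item If $\mu$ is an absolutely continuous probability measure, then
$\|\mu P_t-\pi\|\to0$. If moreover $p$ has a bounded density under $\mu$,
then $\|\mu P_t-\pi\|=O(t^{1-d})$.
\item If $T$ is constant and $r\in(1,d)$, then
$\|P_t(z,\uarg)-\pi\|\le C_rV_r(z)(1+t)^{-r}$ on $\X_0$.
\item If $g\ne0$, then $\|P_t(z,\uarg)-\pi\|\le Ce^{-ct}$ for all
$z\in\X$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use dominated convergence. If $p$ has a bounded density, then
$\mu(\tau>s)=O(s^{-d})$ by \eqref{eq:momentum}, so $\tau^{d-1}$ is
integrable. In (ii) we have $\pi=G_T$ by Proposition \ref{prop:reversal}.
Hence $\pi(V_r)<\infty$ for the same reason, and we integrate
\eqref{eq:two-point} over $z'$. In (iii) the function $\tau$ is bounded,
so $\frac12\sup_{z,z'}\|P_t(z,\uarg)-P_t(z',\uarg)\|$ tends to zero, and
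this quantity is submultiplicative in $t$.
\end{proof}

The second corollary shows that, without gravity, the convergence can be
polynomially slow. For a binding potential, the exponent in
\eqref{eq:intro} is within one of the best possible, and at constant
temperature the exact exponent is $d$.

\begin{corollary}
\label{cor:lower}
Assume Condition \ref{cond:main} with $g=0$. Let $z\in\X_0$ and
$t>\max\{1,\tau(z)\}$.
\begin{enumerate}[(i)]
\item If $U$ has a strict local minimum at the origin, then
$\|P_t(z,\uarg)-\pi\|\ge ct^{-d}$.
\item If $\nabla U(x)=0$ for $|x|\ge\rho$, and $\Omega$ contains $N$
points at mutual distances greater than $\rho$, then
$\|P_t(z,\uarg)-\pi\|\ge ct^{-dN}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\iota$ reverse all velocities. There is an emission in $[0,t)$, so
$\tau(\iota Z_t)\le t$. Therefore
\[
  \|P_t(z,\uarg)-\pi\|\ge\pi(\tau\circ\iota>t)\ge c\,G_{T_-}(\tau>t).
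\]
For (i), choose a ball $B(x_0,3\rho)\subset\Omega$ with $\rho$ so small
that $U(x)>U(0)$ for $0<|x|\le\rho$. The internal energy
\[
  \tfrac12\sum_i|v_i-p/N|^2+\sum_{i<j}\big(U(x_i-x_j)-U(0)\big)
\]
is conserved by \eqref{eq:newton}. If it is less than
$\min_{|x|=\rho}U(x)-U(0)$, and all mutual distances are initially less
than $\rho$, then they remain so. If also the centre of mass starts in
$B(x_0,\rho)$ and $|p|<N\rho/t$, then $\tau>t$. These states have Gibbs
measure at least $ct^{-d}$. For (ii), take positions close to the given
points and speeds at most $c/t$.
\end{proof}

\section{Applications}
\label{sec:applications}

We give two consequences of Theorem \ref{thm:main}. The first concerns the
response of the steady state to a change of temperature, and the second
the estimation of $\pi(f)$ from one trajectory.

\subsection{Dependence on the wall temperature}

The uniformity of the constants yields a quantitative counterpart of the
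continuity result in \cite{gki}.

\begin{proposition}
Let $T$ and $T'$ be two profiles satisfying Condition \ref{cond:main},
with steady states $\pi$ and $\pi'$. Then
$\|\pi-\pi'\|\le C\sup|T-T'|$.
\end{proposition}

\begin{proof}
Put $\delta\defeq\sup|T-T'|$, and mark by a prime the objects associated
with $T'$. Fix $|f|\le1$, exponents $1<r<\tilde r<d$, and a state $z_0$
with $\tau(z_0)=0$. By Theorem \ref{thm:main}\eqref{item:sum}, the
function
\[
  u(z)\defeq\sum_{n\ge0}\big(P_nf(z)-P_nf(z_0)\big)
\]
satisfies $|u|\le CV_r$ and $u-P_1u=f-\pi(f)$ on $\X_0$.

We claim that $|P_1'u-P_1u|\le C\delta$. Fix $z\in\X_0$, let $s_k$ be the
time of the $k$th emission, and let $e_k$ be the expectation of $u(Z_1)$
when the first $k$ emissions use $T'$ and the later ones use $T$.
Differentiation in the temperature gives
$|M_y'-M_y|\le C\delta M_y^*$, where $M_y^*$ is the emission density at
temperature $2T_+$. Lemma \ref{lem:return}, applied conditionally on the
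emissions preceding the one that is changed, now gives
\[
  |e_k-e_{k-1}|\le C\delta\,\P_z'(s_k<1),\qquad
  |P_1'u(z)-e_k|\le C\,\P_z'(s_{k+1}<1).
\]
The same lemma gives $\sum_k\P_z'(s_k<1)\le C$. Since $e_0=P_1u(z)$, the
claim follows.

Thus $f-\pi(f)=u-P_1'u+O(\delta)$, and
\[
  \Big|\frac1n\sum_{j=0}^{n-1}P_j'f(z_0)-\pi(f)\Big|
  \le\frac{C}{n}P_n'V_r(z_0)+C\delta.
\]
By Jensen's inequality and Lemma \ref{lem:return},
$P_n'V_r(z_0)\le Cn^{r/\tilde r}$. Letting $n\to\infty$ gives
$|\pi'(f)-\pi(f)|\le C\delta$.
\end{proof}

\subsection{Fluctuations of time averages}

In dimension three and above, the correlations are integrable in time.

\begin{proposition}
Assume Condition \ref{cond:main} with $d\ge3$, and let $f$ be bounded and
measurable. There is $\sigma^2\in[0,\infty)$ such that, for every initial
law $\mu$ on $\X_0$,
\[
  \frac1{\sqrt t}\int_0^t\big(f(Z_s)-\pi(f)\big)\ud s
  \longrightarrow N(0,\sigma^2)\quad\text{in distribution.}
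\]
\end{proposition}

\begin{proof}
The strong mixing coefficient of the stationary process at lag $t$ is at
most $\int\|P_t(z,\uarg)-\pi\|\,\pi(\ud z)$. This is $O(t^{1-d})$ by
\eqref{eq:two-point} and \eqref{eq:w-mean} below. A bounded stationary
sequence with summable strong mixing coefficients satisfies the central
limit theorem \cite{ibragimov}. Applying this to
$\int_{n-1}^nf(Z_s)\,\ud s$ settles the case $\mu=\pi$. For general $\mu$,
the law of the process after time $s$ is within $\|\mu P_s-\pi\|$ of the
stationary one, and the interval $[0,s]$ contributes $O(s/\sqrt t)$. Let
$t\to\infty$ and then $s\to\infty$.
\end{proof}

\section{Definitions: Chords and averaged dynamics}
\label{sec:definitions}

The force on any particle is at most $F\defeq|g|+N\sup|\nabla U|$. Put
$\lambda_0\defeq1+2\sqrt{FD}$. Under such a force, a particle with initial
speed at least $\lambda\ge\lambda_0$ is displaced by more than $D$ within
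time $2D/\lambda$, and its speed stays above $\lambda/2$ until then. This
motivates the first part of the next definition.

\begin{definition}
\label{def:chord}
A particle is \emph{$\lambda$-ready} if it is on the wall or has speed at
least $\lambda$.

A \emph{chord} is a pair $\gamma=(a,b)$ of points of $\partial\Omega$ such
that the open segment between them lies in $\Omega$, and
$(b-a)\cdot n(a)>0$ and $(a-b)\cdot n(b)>0$. We write $m_\gamma$ for the
uniform probability measure on the segment. A \emph{schedule} is a
piecewise constant map $t\mapsto\gamma(t)$, with finitely many pieces,
from an interval $[0,S]$ to the set of chords.
\end{definition}

Connectivity statements like the first one below are familiar from
stochastic billiards \cite{evans}. The second statement is the injectivity
of the X-ray transform.

\begin{lemma}
\label{lem:chords}
Assume Condition \ref{cond:main}.
\begin{enumerate}[(i)]
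\item \label{item:connect} Every point of $\partial\Omega$ is an endpoint
of a chord, and any two points of $\partial\Omega$ are joined by a finite
sequence of chords.
\item \label{item:xray} If $\varphi$ is continuous on $\bar\Omega$ and
$m_\gamma(\varphi)$ does not depend on $\gamma$, then $\varphi$ is
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in\partial\Omega$. By Sard's theorem for the map
$y\mapsto(y-a)/|y-a|$ on $\partial\Omega\setminus\{a\}$, almost every
inward ray from $a$ meets the boundary only transversally. So $a$ is an
endpoint of a chord. By transversality, the chords form an open subset of
$\partial\Omega\times\partial\Omega$. Being joined by a sequence of chords
is therefore an equivalence relation with open classes.

If $x\in\Omega$ has two nearest boundary points, then they form a chord,
because they lie on a ball inscribed in $\Omega$. Hence the nearest
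boundary points of $x$ belong to a single class. This class is a locally
constant function of $x$, by compactness and the openness of the classes.
It is constant because $\Omega$ is connected. Every boundary point is
nearest to some $x\in\Omega$, which proves \eqref{item:connect}.

For \eqref{item:xray}, we may suppose that all the means are zero. Fix a
unit vector $e$. By Sard's theorem, almost every line parallel to $e$
meets $\Omega$ in a finite union of chords. The Fourier transform of
$\varphi\mathbf 1_\Omega$ thus vanishes on $e^\perp$. As $e$ is arbitrary
and $d\ge2$, it vanishes everywhere.
\end{proof}

Suppose that $k$ particles shuttle very fast along a chord $\gamma$. The
remaining ones should then feel only their average effect.

\begin{definition}[Averaged dynamics]
\label{def:averaged}
Let $1\le k<N$ and $B\defeq\{k+1,\dots,N\}$. For a chord $\gamma$, put
$U_\gamma(x)\defeq\int U(x-y)\,m_\gamma(\ud y)$ and
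\[
  H_\gamma\defeq\sum_{j\in B}
  \big(\tfrac12|v_j|^2-g\cdot x_j+kU_\gamma(x_j)\big)
  +\sum_{i,j\in B,\ i<j}U(x_i-x_j).
\]
The \emph{averaged dynamics} of a schedule is the Hamiltonian motion in
$(\R^d\times\R^d)^B$, without any wall, generated at time $t$ by
$H_{\gamma(t)}$.
\end{definition}

The next lemma is the only place where Condition
\ref{cond:main}\eqref{item:nondeg} is used. Its proof is in the spirit of
the energy method of Jurdjevic and Quinn \cite{jurdjevic-quinn}.

\begin{lemma}
\label{lem:exit}
Assume Condition \ref{cond:main}. For every initial state in
$(\bar\Omega\times\R^d)^B$, there is a schedule whose averaged dynamics
ends with some particle outside $\bar\Omega$.
\end{lemma}

\begin{proof}
Suppose not, and let $\mathcal R$ be the closure of the set of states
reached under all schedules. It is forward invariant under the flow of
every $H_\gamma$. In $\mathcal R$ all positions lie in $\bar\Omega$. The
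averaged forces are bounded by $F$, so all speeds are less than
$\lambda_0$. Thus $\mathcal R$ is compact.

Fix a chord $\gamma$, and let $\mathcal M$ be the set of maximisers of
$H_\gamma$ on $\mathcal R$. It is non-empty, compact and forward invariant
under the flow of $H_\gamma$. For another chord $\gamma'$, the function
\[
  f_{\gamma'}(x)\defeq H_{\gamma'}-H_\gamma
  =k\sum_{j\in B}(U_{\gamma'}-U_\gamma)(x_j)
\]
depends only on the positions $x=(x_j)_{j\in B}$. Given
$(x,v)\in\mathcal M$, write $x(t)$ and $\tilde x(t)$ for the positions
under the flows of $H_\gamma$ and $H_{\gamma'}$ started there. The second
flow conserves $H_\gamma+f_{\gamma'}$ and stays in $\mathcal R$, so
maximality gives
\begin{equation}
  f_{\gamma'}(\tilde x(t))\ge f_{\gamma'}(x)\qquad\text{for all }t\ge0.
  \label{eq:maximal}
\end{equation}
In particular, $v\cdot\nabla f_{\gamma'}(x)\ge0$ on $\mathcal M$. Hence
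every $f_{\gamma'}$ is non-decreasing, and so converges, along each orbit
of $H_\gamma$ in $\mathcal M$.

Now let $(x,v)\in\mathcal M$ be an $\omega$-limit point of one such orbit.
Then $f_{\gamma'}(x(t))=f_{\gamma'}(x)$ for all $t\ge0$ and all $\gamma'$.
The equations of motion give
$\tilde x(t)=x(t)-\frac12t^2\nabla f_{\gamma'}(x)+o(t^2)$ as $t\to0$, and
therefore
\[
  f_{\gamma'}(\tilde x(t))
  =f_{\gamma'}(x)-\tfrac12t^2|\nabla f_{\gamma'}(x)|^2+o(t^2).
\]
By \eqref{eq:maximal}, $\nabla f_{\gamma'}(x)=0$ for every $\gamma'$. For
$j\in B$, the function $y\mapsto\nabla U(x_j-y)$ thus has the same mean on
every chord. By Lemma \ref{lem:chords}\eqref{item:xray} it is constant on
$\bar\Omega$, and its value is $\nabla U(0)=0$. This contradicts Condition
\ref{cond:main}\eqref{item:nondeg}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Condition \ref{cond:main} is in force throughout this section. We first
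deduce the theorem from a moment bound, Lemma \ref{lem:return}, and a
minorisation, Lemma \ref{lem:minorisation}. The lemmas are proved
afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on $\X_0$ and begin with \eqref{item:sum}. Fix $r\in(1,d)$, and
choose $\theta\in(0,\frac12]$ with $\theta^{r-1}\le\frac14$. For a large
$R\ge1$, put
\[
  P\defeq P_{2R},\quad V\defeq V_r,\quad
  \phi(v)\defeq\theta Rv^{1-1/r},\quad
  \mathsf C\defeq\{\tau\le R\},\quad b_V\defeq\tfrac12\theta R^r.
\]
On $\{\tau<2R\}$, Lemma \ref{lem:return} gives $PV\le CR$. We take $R$ so
large that $CR\le\frac14\theta R^r$, and that $R\ge t_1$, where $t_1$ is
as in Lemma \ref{lem:minorisation}. Then
\begin{equation}
  PV\le V-\phi\circ V+b_V\mathbf 1_{\mathsf C},\qquad
  \inf_{z\notin\mathsf C}\phi\circ V(z)\ge\theta R^r=2b_V.
  \label{eq:drift}
\end{equation}
Indeed, if $\tau\ge2R$, then
$PV=(1+\tau-2R)^r\le V-2R(1+\tau)^{r-1}$. If $R<\tau<2R$, then both $PV$
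and $\phi\circ V$ are at most $V/2$. If $\tau\le R$, we use
$PV\le\frac14\theta R^r$ together with
$\phi(v)-v\le(\theta R)^r\le\frac14\theta R^r$. Moreover, Lemma
\ref{lem:minorisation} gives $P(z,\uarg)\ge\epsilon\nu$ on $\mathsf C$.

We apply Proposition \ref{prop:afv} on $\X_0\times\{0,1,\dots\}$. The
$k$th kernel sends $(z,j)$ to $P(z,\uarg)\otimes\delta_k$, and the $k$th
minorising measure is $\nu\otimes\delta_k$. The test function may then be
chosen separately for each time, and we obtain
\begin{equation}
  \sum_{n\ge0}(n+1)^{r-1}\|P^n(z,\uarg)-P^n(z',\uarg)\|
  \le C_r\big(V(z)+V(z')\big).
  \label{eq:skeleton}
\end{equation}
This implies \eqref{item:sum}, because the distance is non-increasing in
time.

Integrating \eqref{eq:skeleton} against $P(z,\ud z')$ shows that
$\sum_n\|P^n(z,\uarg)-P^{n+1}(z,\uarg)\|<\infty$. So $P^n(z,\uarg)$
converges in total variation to a probability measure $\pi$ on $\X_0$,
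which does not depend on $z$ by \eqref{eq:skeleton}. It is the only
$P$-invariant probability measure on $\X_0$. Since $\pi P_t$ is also
$P$-invariant, $\pi P_t=\pi$ for all $t$.

If $\tau(Z_0)\ge1$, then $\tau(Z_1)=\tau(Z_0)-1$. Invariance and Lemma
\ref{lem:return} therefore give, for $s\ge1$,
\[
  \pi(\tau>s)-\pi(\tau>s+1)
  =\P_\pi\big(\tau(Z_0)<1,\ \tau(Z_1)>s\big)\le Cs^{-d}.
\]
Summation yields $\pi(\tau>s)\le Cs^{1-d}$. For $r=d-\frac12$, it follows
that
\begin{equation}
  \pi(w_t^r)=(1+t)^{-r}\int_0^{1+t}rs^{r-1}\pi(1+\tau>s)\,\ud s
  \le C(1+t)^{1-d}.
  \label{eq:w-mean}
\end{equation}
Since $w_t^r\le w_t^{d-1}$, integrating \eqref{eq:two-point} against
$\pi(\ud z')$ proves \eqref{item:rate}.

It remains to compare $\pi$ with $G\defeq G_{T_-}$. The null sets of
$P_t(z,\uarg)$ do not depend on $T$, because those of $M_y$ do not, and
there are finitely many emissions before time $t$. Let $E$ be
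Lebesgue-null. As $G$ is invariant at the constant temperature $T_-$, we
have $P_n(z,E)=0$ for all integers $n$ and $G$-almost every $z$. Hence
$\pi(E)=0$.

For the lower bound, choose a constant $s\ge1$ with
$\pi(\tau\le s)\ge\frac12$, and put $t\defeq s+t_1$. In the notation of
Lemma \ref{lem:minorisation}, we have $\pi\ge\frac12\epsilon_t\nu$, so
$\pi\ge cG$ on $O$. Let $Q(z,E)$ be the probability, at the constant
temperature $T_-$, that $Z_t\in E$ and that at most $m$ emissions occur
before time $t$. By Lemmas \ref{lem:return} and \ref{lem:minorisation}, we
can fix $m$ such that $Q(z,O)\ge\epsilon_t/2$ whenever $\tau(z)\le1$.
Comparing the emission densities gives
$P_t\ge(T_-/T_+)^{m(d+1)/2}Q$.

Let $\iota$ reverse all velocities, and recall that $\iota O=O$. For
$E\subset\{\tau\circ\iota\le1\}$, Proposition \ref{prop:reversal} yields
\[
  \pi(E)\ge c\int_OG(\ud z)\,Q(z,E)
  =c\int_{\iota E}G(\ud z)\,Q(z,O)\ge c'G(E).
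\]
If $E\subset\{j<\tau\circ\iota\le j+1\}$ with $j\ge1$, let $E'$ be its
image under the flow \eqref{eq:newton} at time $-j$. Then
$E'\subset\{\tau\circ\iota\le1\}$ and $P_j(\uarg,E)=1$ on $E'$. Hence
$\pi(E)\ge\pi(E')\ge c'G(E')=c'G(E)$. Since $\tau\circ\iota<\infty$ almost
everywhere, $\pi\ge c'G$.
\end{proof}

Let $s_k$ be the time of the $k$th emission, with $s_k=\infty$ if there is
none, and let $\F_k$ be generated by the first $k$ emitted velocities. The
time, place and label of the $k$th emission are $\F_{k-1}$-measurable, and
$s_1=\tau(z)$.

\begin{lemma}
\label{lem:return}
Let $z\in\X$, $k\ge1$, $s>0$ and $r\in(1,d)$. On the event $\{s_k<t\}$,
\begin{align*}
  \E_z\big[\#\{l\ge k:s_l<t\}\bigm|\F_{k-1}\big]&\le C(1+t),\\
  \P_z\big(\tau(Z_t)>s\bigm|\F_{k-1}\big)&\le C(1+t)s^{-d},\\
  \E_z\big[V_r(Z_t)\bigm|\F_{k-1}\big]&\le C_r(1+t).
\end{align*}
The same holds if each emission uses its own profile with values in
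$[T_-,2T_+]$. In particular, emissions do not accumulate and $\X_0$ is
absorbing. The set $\X\setminus\X_0$ is Lebesgue-null.
\end{lemma}

\begin{proof}
Call an emission from $y$ good if $|v-n(y)|\le\frac12$. Given the past,
each emission is good with probability at least some $q>0$. The domain
satisfies a uniform interior ball condition and the force is bounded, so
the flight after a good emission lasts at least some $t_*>0$. There are
thus at most $N(1+t/t_*)$ good emissions before time $t$, and
\[
  q\sum_{l\ge k}\P_z(s_l<t\mid\F_{k-1})\le N(1+t/t_*).
\]
This is the first bound.

If $g\ne0$, then $\tau$ is bounded and the other claims are immediate. Let
$g=0$. The total momentum at time $t$ equals its value just after the last
emission before $t$. By \eqref{eq:momentum}, $\tau(Z_t)>s$ therefore
requires $|p|<ND/s$ just after some emission $l\ge k$ with $s_l<t$. Given
$\F_{l-1}$, this confines the $l$th emitted velocity to a ball of radius
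$ND/s$. The densities $M_y$ are uniformly bounded, so the conditional
probability is at most $Cs^{-d}$. Summing over $l$ gives the second bound,
and integrating over $s$ gives the third. Finally,
$\X\setminus\X_0\subset\{p=0\}$.
\end{proof}

We turn to the minorisation. Given a tolerance $\eta>0$, we say that an
emission from $y$ with velocity $v$ is \emph{aimed at $b$ with duration
$u$} if
\[
  |uv-(b-y)|\le\eta.
\]

\begin{lemma}
\label{lem:aim}
For every chord $(a,b)$ there are $\eta_0>0$ and $K<\infty$ with the
following property. Let $\eta\le\eta_0$, $Fu^2\le\eta$ and
$|y-a|\le\eta_0$, and let an emission from $y$ be aimed at $b$ with
duration $u$. Then, whatever the other particles do, the flight lasts for
a time within $K\eta u$ of $u$ and ends within $K\eta$ of $b$. During the
flight, the velocity $v'$ satisfies
\[
  |uv'-(b-y)|\le3\eta\qquad\text{and}\qquad|v'|\ge(Ku)^{-1}.
\]
For fixed $\eta$, the probability that the emission is so aimed is bounded
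away from zero, uniformly in $y$, in $T$, and in $u$ bounded away from
zero.
\end{lemma}

\begin{proof}
Let $\xi(s)$ be the position at time $us$ after the emission, continued
with constant velocity beyond the end of the flight. For $s\le2$ we have
$|\xi'(s)-(b-y)|\le3\eta$. So $\xi$ is within $C\eta_0$ of
$s\mapsto a+s(b-a)$ in $C^1[0,2]$.

Let $\varrho$ be the signed distance to $\partial\Omega$, positive in
$\Omega$. By the definition of a chord, there are $s_0,\kappa>0$ such
that, if $\eta_0$ is small, then $(\varrho\circ\xi)'\ge\kappa$ on
$[0,s_0]$, $\varrho\circ\xi>0$ on $[s_0,1-s_0]$, and
$(\varrho\circ\xi)'\le-\kappa$ on $[1-s_0,1+s_0]$. As
$|\xi(1)-b|\le3\eta$, the first positive zero of $\varrho\circ\xi$ is
within $3\eta/\kappa$ of $1$. This gives the claims about the flight. The
aimed velocities form a ball of radius $\eta/u$ on which
$v\cdot n(y)\ge\kappa/u$ and $|v|\le C/u$, which gives the last claim.
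\end{proof}

\begin{lemma}
\label{lem:steer}
Let $\delta>0$.
\begin{enumerate}[(i)]
\item \label{item:average} Given a schedule on $[0,S]$ and
$\lambda'\ge\lambda_0$, there are $\lambda\ge\lambda'$ and $\epsilon>0$
such that the following holds. If the particles $1,\dots,k$ are
$\lambda$-ready at time zero, then with probability at least $\epsilon$
they are $\lambda'$-ready throughout $[0,S]$ and
\begin{equation}
  \Big|\int_0^t\big(\varphi(x_i(s))-m_{\gamma(s)}(\varphi)\big)\ud s\Big|
  \le\delta
  \label{eq:average}
\end{equation}
for all $i\le k$, all $t\le S$ and all $1$-Lipschitz functions $\varphi$.
\item \label{item:sync} Let $(a,b)$ be a chord, and put
$\zeta_*\defeq(\frac12(a+b),b-a)$ and $t_0\defeq1+2D/\lambda_0$. For every
sufficiently small $h>0$ and every $S\ge t_0$, there is $\epsilon>0$ such
that the following holds. If all particles are $\lambda_0$-ready at time
zero and $t\in[t_0,S]$, then with probability at least $\epsilon$,
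\[
  \big|\big(x_i(t),hv_i(t)\big)-\zeta_*\big|\le\delta
  \qquad\text{for all }i\le N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chords}\eqref{item:connect} and compactness, there is a
finite family of chords such that every boundary point is within the
corresponding $\eta_0$ of the first endpoint of one of them. Enlarge it to
a finite connected graph of chords that contains those in the statement.
Take $\eta$ so small that $\eta$ and every $K\eta$ are less than $\frac16$
and less than every $\eta_0$, over both orientations of the chords of the
graph. Then take $h$ with $9Fh^2\le\eta$.

For each emission of a particle to be steered, we prescribe a target
vertex and a duration in $[h/2,3h]$, depending on the past. The first
emission uses a chord of the initial family. Each later one starts near
the previous target and uses an edge of the graph. As long as these
emissions are aimed as prescribed, the flights last at least $h/4$. Their
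number in $[0,S]$ is then bounded by a constant $m$. By Lemma
\ref{lem:aim}, each is aimed with conditional probability at least some
$q>0$. So all are aimed with probability at least $q^m$, and we work on
this event.

For \eqref{item:average}, use the duration $h$ throughout. After the first
flight, send the particle along a shortest route to the currently
scheduled chord, and then back and forth along it. It shuttles along
$\gamma(s)$ at all times $s$ outside a set of measure $O(h+1/\lambda)$. On
each complete flight of this kind, the time average of $\varphi$ is within
$O(\eta)$ of its mean on the chord. The left side of \eqref{eq:average} is
therefore $O(\eta+h+1/\lambda)$, with a constant that depends only on the
graph and the schedule. Off the wall, the speed is at least
$\min\{\lambda/2,c/h\}$. It suffices to take $\eta$, and then $h$ and
$1/\lambda$, small.

For \eqref{item:sync}, each particle reaches the wall by time $t_0-1$.
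Send it to $a$ by a bounded number of flights of duration $h$, and then
back and forth along $(a,b)$. Aim each flight towards $b$ to end at the
first time in $t+h/2+2h\Z$ that is at least $h/2$ ahead. For the flights
towards $a$, use $t-h/2+2h\Z$ in the same way. After the first of these
flights, each starts within $O(\eta h)$ of the preceding target time and
has duration $h(1+O(\eta))$. If $h$ is small, this regime is reached
before time $t-h$. At time $t$, the particle is then on a flight from $a$
to $b$ that began at time $t-h/2+O(\eta h)$. Hence
$(x_i(t),hv_i(t))=\zeta_*+O(\eta)$.
\end{proof}

\begin{lemma}
\label{lem:capture}
Let $1\le k<N$ and $\lambda'\ge\lambda_0$. There are $\lambda\ge\lambda'$,
$S<\infty$ and $\epsilon>0$ such that the following holds. If $k$
particles are $\lambda$-ready at time zero, then with probability at least
$\epsilon$ there are $k+1$ particles that are $\lambda'$-ready at time
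zero or at some common contact time in $[0,S]$.
\end{lemma}

\begin{proof}
We may assume that the ready particles are $1,\dots,k$, and that no
particle of $B=\{k+1,\dots,N\}$ is $\lambda'$-ready at time zero. The
initial state of $B$ then lies in the compact set $\mathcal K$ of states
with positions in $\bar\Omega$ and speeds at most $\lambda'$. By
compactness, it is enough to find $\lambda$, $S$ and $\epsilon$ that work
on a neighbourhood of a given $\zeta\in\mathcal K$.

Take the schedule on $[0,S]$ provided by Lemma \ref{lem:exit} for $\zeta$,
and let $(\bar x_j,\bar v_j)_{j\in B}$ be its averaged trajectory from
$\zeta$. Work on the event of Lemma \ref{lem:steer}\eqref{item:average},
with $\delta\le1$ to be chosen. Divide $[0,S]$ into intervals of length
$\sqrt\delta$ and freeze $\bar x_j$ on each. Since $\nabla U$ and
$\bar x_j$ are Lipschitz, \eqref{eq:average} gives
\[
  \sup_{t\le S}\Big|\int_0^t\Big(\sum_{i\le k}
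  \nabla U\big(\bar x_j(s)-x_i(s)\big)
  -k\nabla U_{\gamma(s)}\big(\bar x_j(s)\big)\Big)\ud s\Big|
  \le C\sqrt\delta,
\]
where $C$ does not depend on $\delta$.

Let $B$ start from $\zeta'$, and suppose that none of its particles
touches the wall in $[0,S]$. Subtracting the integrated equations of
motion and applying Gronwall's lemma, we get
\[
  \max_{j\in B}|x_j(S)-\bar x_j(S)|
  \le C\big(|\zeta'-\zeta|+\sqrt\delta\big).
\]
Some $\bar x_j(S)$ lies outside $\bar\Omega$, so this is impossible when
$|\zeta'-\zeta|$ and $\delta$ are small. A particle of $B$ therefore
touches the wall in $[0,S]$. At that time, it and the particles
$1,\dots,k$ are $\lambda'$-ready.
\end{proof}

The next lemma shows that two further emissions of each particle produce a
density. We call $(x_i,hv_i)$ the \emph{rescaled state} of particle $i$.

\begin{lemma}
\label{lem:density}
Let $(a,b)$ and $\zeta_*$ be as in Lemma
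\ref{lem:steer}\eqref{item:sync}. There are $\delta,\rho>0$ such that, for
every sufficiently small $h$, the following holds with some
$\epsilon>0$. If all rescaled states are within $\delta$ of $\zeta_*$ at
time zero, then their joint law at time $2h$ dominates $\epsilon$ times
Lebesgue measure on the ball of radius $\rho$ about
$\xi_*\defeq(\zeta_*,\dots,\zeta_*)$.
\end{lemma}

\begin{proof}
Measure time in units of $h$. The forces are then bounded by $h^2F$, and
are Lipschitz in the positions with constant $Ch^2$.

Consider first a single particle on the time interval $[0,2]$, with
initial state $\zeta$, a prescribed time-dependent force $f$, and
prescribed emission velocities $w$ and $w'$. For the reference data
\[
  (\zeta,w,w',f)=(\zeta_*,\,a-b,\,b-a,\,0),
\]
it hits $b$ at time $\frac12$, hits $a$ at time $\frac32$, and ends in the
state $\zeta_*$. For nearby data, with $f$ measured in the supremum norm,
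there are exactly two contacts and both are uniformly transversal, as in
the proof of Lemma \ref{lem:aim}. The contact times are therefore
Lipschitz functions of the data. So are the final state and, in the
supremum norm, the path of positions.

For $\zeta=\zeta_*$ and $f=0$, the map from $(w,w')$ to the final state is
a homeomorphism from a neighbourhood of $(a-b,b-a)$ onto a neighbourhood
of $\zeta_*$. Indeed, $w'$ is the final velocity. Following the last
flight backwards gives the place $y$ and the time $s$ of the second
contact, and then $w=(y-b)/(s-\frac12)$.

Now consider all the particles. Let $\omega=(w_i,w_i')_{i\le N}$ range
over a product $W$ of small closed balls about the reference values. Let
$\Phi(\omega)$ be the final state of the interacting system, and
$\Phi_0(\omega)$ that of $N$ free particles started from $\xi_*$. The
single-particle bounds give
\[
  \sup_W|\Phi-\Phi_0|\le C(\delta+h^2).
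\]
If $\Delta$ is the supremum distance between the paths of positions for
$\omega$ and $\tilde\omega$, they also give
$\Delta\le C|\omega-\tilde\omega|+Ch^2\Delta$. For small $h$, it follows
that $\Phi$ is Lipschitz, with a constant $L$ that does not depend on the
initial state.

Choose $\rho$ with $\bar B(\xi_*,2\rho)\subset\Phi_0(W)$, and then
$\delta$ and $h$ so small that $|\Phi-\Phi_0|\le\rho$. For
$\xi\in B(\xi_*,\rho)$, the continuous map
$\xi'\mapsto\xi+\xi'-\Phi(\Phi_0^{-1}(\xi'))$ sends $\bar B(\xi_*,2\rho)$
into itself. By Brouwer's theorem it has a fixed point, so
$\xi\in\Phi(W)$. For Borel sets $E\subset B(\xi_*,\rho)$, we conclude that
\begin{equation}
  \Leb\big(\Phi^{-1}(E)\big)\ge L^{-2dN}\Leb(E).
  \label{eq:area}
\end{equation}

For fixed $h$, the conditional law of each of the $2N$ rescaled emission
velocities dominates $q$ times the uniform law on its ball, for some
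$q>0$, provided that the earlier ones fell in their balls. We may thus
generate each of them by tossing an independent coin with success
probability $q$, and using an independent uniform variable on success.
With probability $q^{2N}$ all the coins succeed, and then $\omega$ is
uniform on $W$. The claim follows from \eqref{eq:area}.
\end{proof}

\begin{lemma}
\label{lem:minorisation}
There are $t_1<\infty$ and a non-empty bounded open set
$O\subset(\Omega\times\R^d)^N$, invariant under reversal of all
velocities, with the following property. Let $\nu$ be the uniform
distribution on $O$. For every $t\ge t_1$ there is $\epsilon_t\in(0,1)$
such that
\[
  P_t(z,\uarg)\ge\epsilon_t\nu\qquad\text{whenever }\tau(z)\le t-t_1.
\]
\end{lemma}

\begin{proof}
Put $\lambda_N\defeq\lambda_0$. For $k=N-1,\dots,1$, apply Lemma
\ref{lem:capture} with $\lambda'=\lambda_{k+1}$ to obtain $\lambda_k$,
$S_k$ and a probability $q_k>0$. At time $\tau(z)$ one particle is on the
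wall, and so is $\lambda_1$-ready. By the Markov property, with
probability at least $\prod_kq_k$, all particles are $\lambda_0$-ready at
some contact time not later than $\tau(z)+\sum_kS_k$.

Fix a chord $(a,b)$. Choose $\delta$, $\rho$ and $h$ for which Lemmas
\ref{lem:steer}\eqref{item:sync} and \ref{lem:density} apply to both
$(a,b)$ and $(b,a)$, and put $t_1\defeq\sum_kS_k+t_0+2h$. The time from
the first contact as above until $t-2h$ lies in $[t_0,t]$. We use Lemma
\ref{lem:steer}\eqref{item:sync} up to time $t-2h$, and Lemma
\ref{lem:density} on $[t-2h,t]$. This shows that $P_t(z,\uarg)$ dominates
a positive multiple of Lebesgue measure on the set $O_+$ of states that
rescale to a point of $B(\xi_*,\rho)$. The multiple does not depend on $z$
or $T$. The chord $(b,a)$ gives the same bound on the set $O_-$ obtained
from $O_+$ by reversing the velocities. Take $O\defeq O_+\cup O_-$.
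\end{proof}

\appendix

\section{Results quoted from the literature}
\label{sec:literature}

The first result is the polynomial case of the estimate of Andrieu, Fort
and Vihola, for bounded test functions. It is Theorem 3 and Corollary 5 in
the preprint version of \cite{afv}, with $\alpha=1-1/r$, $\xi=1$ and
$\epsilon_b=\frac12$.

\begin{proposition}
\label{prop:afv}
Let $(Q_k)_{k\ge1}$ be Markov kernels and $(\nu_k)_{k\ge1}$ probability
measures on a measurable space. Let $V\ge1$ be a measurable function and
$\mathsf C$ a measurable set. Suppose that, for some $r>1$,
$\epsilon\in(0,1)$ and $\beta,b_V,c_V\in(0,\infty)$, and for all $k$,
\begin{gather*}
  Q_kV\le V-\beta V^{1-1/r}+b_V\mathbf 1_{\mathsf C},\qquad
  Q_k(x,\uarg)\ge\epsilon\nu_k\quad\text{for }x\in\mathsf C,\\
  \inf_{x\notin\mathsf C}\beta V(x)^{1-1/r}\ge2b_V,\qquad
  \sup_{x\in\mathsf C}V(x)\le c_V.
\end{gather*}
Then there is $K<\infty$, depending only on $r,\epsilon,\beta,b_V$ and
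$c_V$, such that for all $x,x'$ and all measurable $f$ with $|f|\le1$,
\[
  \sum_{n\ge0}(n+1)^{r-1}
  \big|Q_1\cdots Q_nf(x)-Q_1\cdots Q_nf(x')\big|
  \le K\big(V(x)+V(x')\big).
\]
\end{proposition}

The second is the classical detailed balance property of a thermal wall;
see \cite{glp,blr} for background.

\begin{proposition}
\label{prop:reversal}
Let $T$ be constant, let $Z_0$ have law $G_T$, and let $\iota$ reverse all
velocities. Then $(Z_s)_{s\le t}$ and $(\iota Z_{t-s})_{s\le t}$ have the
same law, up to their values at contact times. In particular, $G_T$ is
invariant.
\end{proposition}

We recall the computation behind it. Tangential and simultaneous contacts
have measure zero. A trajectory with $m$ emissions, at points $y_l$, is
described either by $Z_0$ and the outgoing velocities $v_l^+$, or by $Z_t$
and the incoming velocities $v_l^-$. Liouville's theorem and the energy
balance give
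\begin{align*}
  \ud Z_0\prod_{l=1}^m|v_l^+\cdot n(y_l)|\,\ud v_l^+
  &=\ud Z_t\prod_{l=1}^m|v_l^-\cdot n(y_l)|\,\ud v_l^-,\\
  H(Z_0)+\tfrac12\sum_{l=1}^m|v_l^+|^2
  &=H(Z_t)+\tfrac12\sum_{l=1}^m|v_l^-|^2.
\end{align*}
By the form of $M_y$, a trajectory and its reversal thus have the same
weight.

\end{document}
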